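\documentclass[10pt,reqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On strong finite generation for subalgebras of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\theoremstyle{definition}\newtheorem{defi}[rema]{Definition}
\newtheorem{exam}[rema]{Example}
\newtheorem{assum}[rema]{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}

\begin{document}

\maketitle

\begin{abstract}
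\noindent Let $V$ be a subalgebra of a strongly finitely generated conical vertex superalgebra $W$, and assume that $V$ is a direct summand of $W$ as a $V$-module. We prove that $V$ is strongly finitely generated whenever $W$ is a $C_1$-cofinite $V$-module. This is the Eakin-Nagata theorem for vertex algebras, and it requires no group action, simplicity, or $C_2$-cofiniteness. It follows from a more general theorem that allows infinite index and non-split inclusions: only a submodule containing the strong generators of $W$, together with a dual module, has to be $C_1$-cofinite. For instance, if a self-contragredient strongly finitely generated vertex operator algebra of CFT type is a possibly infinite direct sum of simple $C_1$-cofinite modules for a conformal subalgebra, then that subalgebra is strongly finitely generated. The proof is effective: above an explicit bound, the weights of the strong generators of $V$ are eigenvalues of one finite matrix. In the opposite direction, we show that every algebraic supergroup with reductive even part and a non-semisimple representation category, such as $GL(m|n)$ for $mn\neq 0$, acts on a simple free field algebra with invariants that are not strongly finitely generated.
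\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{LL}, Lian and Linshaw discuss the \textit{vertex algebra Hilbert problem}: when does a subalgebra of invariants in a strongly finitely generated vertex algebra $W$ inherit strong finite generation? The answer is negative already for $\ZZ/2\ZZ$ acting on the free commutative vertex algebra on one generator. It is positive for reductive orbifolds of free field algebras, and for many orbifolds and cosets at generic level, by work of Linshaw and Creutzig-Linshaw (see \cite{CL1}, \cite{CL2}, and the references in \cite{LL}). Lian and Linshaw conjectured a positive answer for reductive groups acting on simple vertex operator algebras, and they left open the problem of finding a general criterion.

Recently, Riesen \cite{R} proved their conjecture for all finite groups. Like the earlier results on free fields, his proof depends on the group: it uses Noether's degree bound and identities between averaging operators on tensor products. But many subalgebras $V\subseteq W$ that ought to behave like orbifolds do not come from groups. These include the subalgebras associated with actions of fusion categories (see \cite{DNRX}), the tensor product of a coset with its commutant, and kernels of screening operators. In commutative algebra, too, finite generation descends for reasons that have nothing to do with groups. Hilbert's argument needs only a projection onto the subring, and the theorems of Artin-Tate \cite{AT} and Eakin-Nagata \cite{Ea}, \cite{Nag} need only that the larger ring is a finite module. All these arguments rest on the Hilbert basis theorem, which fails for differential algebras, and so they do not transfer to vertex algebras.

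In this paper we prove a descent theorem for subalgebras with no group in sight. The vertex algebraic analogue of a finitely generated module is a $C_1$-cofinite module, and the simplest form of our result (Corollary \ref{cor:EN}) is the following:
\begin{quote}
\textit{Suppose $V$ is a graded subalgebra and a $V$-module direct summand of a conical vertex superalgebra $W$, and that $W$ is a $C_1$-cofinite $V$-module. Then $V$ is strongly finitely generated if and only if $W$ is.}
\end{quote}
Neither hypothesis can be omitted, as we show by examples. The general statement, Theorem \ref{thm:main}, is stronger in three ways. First, the index may be infinite, since we only need $C_1$-cofiniteness for a submodule $M$ containing the strong generators of $W$ and for a module $N$ dual to $M$. Second, $V$ may be a quotient of some $C_1$-cofinite $W$-module instead of a summand of $W$, which accommodates non-split inclusions such as free field realizations. Third, the theorem is quantitative: above an explicit weight, $V$ needs at most $\dim M/C_1(M)\cdot\dim N/C_1(N)$ strong generators.

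We also determine what happens for supergroups whose representations are not completely reducible. Here there need not be any projection onto the invariants, and Theorem \ref{thm:super} shows that simplicity of $W$ does not compensate for this. For every such supergroup with reductive even part, the analogue of the conjecture of Lian and Linshaw is false.

We should be clear about what is not proved here. Our theorem takes $C_1$-cofiniteness as a hypothesis, and we do not verify it for arbitrary reductive orbifolds or arbitrary cosets. For those problems, the theorem reduces strong finite generation to the $C_1$-cofiniteness of finitely many modules, but it does not give an unconditional answer. The hypothesis is satisfied, in particular, whenever the simple modules in question are objects of a tensor category of $C_1$-cofinite modules.

The method has several antecedents. The reduction of two-point functions to finitely many by means of $C_1$-cofiniteness, and the resulting differential equation, go back to Nahm \cite{Nah} and Huang \cite{H}. Passing from relative $C_1$-cofiniteness to finiteness of a subalgebra is the strategy of Miyamoto's proof of $C_2$-cofiniteness for cyclic orbifolds \cite{Mi}, and Gu and Sun \cite{GS} use relative $C_1$ descent for permutation orbifolds. In those two papers, the larger algebra is $C_2$-cofinite. Our observation is that the reduction can be applied to a linear functional that detects a single strong generator of $V$. If this generator has high weight $n$, then the functional satisfies the same relations as the vacuum, in all the degrees that matter. Consequently, either $n$ solves an indicial equation, or the functional annihilates all negative modes of the strong generators of $W$ and is therefore zero. No chain condition is used.

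The paper is organized as follows. Section \ref{sec:prelim} fixes notation and recalls the facts we need on strong generation and $C_1$-cofinite modules. In Section \ref{sec:twopoint}, we attach a bilinear form to each functional on the space of strong generators of $V$, and we derive the relations it satisfies. The two main theorems are proved in Sections \ref{subsec:first} and \ref{subsec:second}. Section \ref{subsec:apps} gives applications to finite extensions, orbifolds and cosets, and examples showing the role of each hypothesis.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conical vertex superalgebras}

We work over $\CC$ and write $Y(a,z)=\sum_{k\in\ZZ}a_{(k)}z^{-k-1}$. The vacuum is $\vac$ and the translation operator is $T$.

\begin{defi}
A vertex superalgebra $W$ is \textit{conical} if it has a grading $W=\bigoplus_{n\in\frac{1}{2}\NN}W_n$, compatible with parity, such that $W_0=\CC\vac$ and
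\begin{equation*}
\wt a_{(k)}b=\wt a+\wt b-k-1
\end{equation*}
for homogeneous $a,b\in W$. A \textit{graded $W$-module} is a module $P=\bigoplus_{n\in\frac{1}{2}\NN}P_n$ satisfying the same weight rule.
\end{defi}

We set $W_+=\bigoplus_{n>0}W_n$. We do not assume that $W$ has a conformal vector, or that parity is determined by weight. The words ``homogeneous'' and ``graded'' will always refer to both weight and parity. Note that graded modules have non-negative weights by convention.

For homogeneous $u,m\in W$, let $\sigma=(-1)^{|u||m|}$. On any $W$-module we have
\begin{align}
Y(u_{(-1)}m,z)&=\sum_{j\geq0}z^j\,u_{(-1-j)}Y(m,z)+\sigma\sum_{j\geq0}z^{-j-1}\,Y(m,z)u_{(j)},\label{eq:iterate}\\
u_{(k)}Y(m,z)-\sigma Y(m,z)u_{(k)}&=\sum_{j\geq0}\binom{k}{j}z^{k-j}\,Y(u_{(j)}m,z),\label{eq:comm}\\
Y(Tm,z)&=\frac{d}{dz}Y(m,z).\label{eq:deriv}
\end{align}
In particular, $(T^{k-1}u)_{(-1)}=(k-1)!\,u_{(-k)}$ for $k\geq1$.

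\subsection{Strong generators and \texorpdfstring{$C_1$}{C1}-cofinite modules}

Given a graded subspace $S\subseteq W_+$, an \textit{$S$-monomial of length $l$} is a vector
\begin{equation*}
s^1_{(-k_1)}\cdots s^l_{(-k_l)}\vac
\end{equation*}
with $s^i\in S$ homogeneous and $k_i\geq1$. We say that $S$ \textit{strongly generates} $W$ if the $S$-monomials span $W$, and that $W$ is \textit{strongly finitely generated} if this holds for some finite-dimensional $S$. In that case every $W_n$ is finite dimensional.

\begin{defi}
For a graded $W$-module $P$, let $C_1^W(P)=\spn\lbrace w_{(-1)}x\,\vert\,w\in W_+,\,x\in P\rbrace$. The module $P$ is \textit{$C_1$-cofinite} if $P/C_1^W(P)$ is finite dimensional.
\end{defi}

The space $C_1^W(P)$ contains $w_{(-k)}x$ for all $w\in W_+$ and $k\geq1$. Quotients and finite direct sums of $C_1$-cofinite modules are $C_1$-cofinite. As a module for itself, $W$ is always $C_1$-cofinite, since $C_1^W(W)=W_+$. Strong generation is measured by the smaller subspace
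\begin{equation*}
D(W)=TW+\spn\lbrace a_{(-1)}b\,\vert\,a,b\in W_+\rbrace\subseteq W_+.
\end{equation*}
Observe that
\begin{equation}\label{eq:inD}
a_{(-k)}b\in D(W)\qquad\text{for }a\in W_+,\ b\in W,\ k\geq2.
\end{equation}
The next two statements are standard (see \cite{Li2}); we give the proofs so that our gradings and parities are covered.

\begin{lemma}\label{lem:modes}
If $w$ is an $S$-monomial of positive length and $P$ is a $W$-module, then for all $r\geq1$,
\begin{equation*}
w_{(-r)}P\subseteq\spn\lbrace s_{(-k)}x\,\vert\,s\in S,\ k\geq1,\ x\in P\rbrace.
\end{equation*}
In particular, if $S$ strongly generates $W$, then the right side equals $C_1^W(P)$.
\end{lemma}
\begin{proof}
Write $w=s_{(-k)}w'$. By the iterate formula, $w_{(-r)}x$ is a linear combination of the vectors $s_{(-k-j)}w'_{(j-r)}x$ and $w'_{(-k-r-j)}s_{(j)}x$ for $j\geq0$. The former have the required form. The latter vanish if $w'=\vac$, because $k+r+j\geq2$, and otherwise they are covered by induction on the length.
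\end{proof}

\begin{propo}\label{prop:Li}
A graded subspace $S\subseteq W_+$ strongly generates $W$ if and only if $S+D(W)=W_+$.
\end{propo}
\begin{proof}
Every $S$-monomial of positive length lies in $S+D(W)$, which gives one direction. Conversely, assume $S+D(W)=W_+$ and let $\widetilde{W}$ be the span of the $S$-monomials; it is stable under $T$. Let $n>0$ and suppose that $\widetilde{W}$ contains all vectors of weight less than $n$. The space $W_n$ is spanned by elements of $S$, vectors $Tb$, and vectors $a_{(-1)}b$, where $a$ and $b$ are homogeneous of positive weight less than $n$. The first two kinds lie in $\widetilde{W}$. For the third, $a$ is a combination of $S$-monomials of positive length. So by Lemma \ref{lem:modes}, $a_{(-1)}b$ is a combination of vectors $s_{(-k)}x$ with $\wt x<n$, and these lie in $\widetilde{W}$.
\end{proof}

Thus the number of vectors of weight $n>0$ in a minimal homogeneous strong generating set of $W$ is $\dim W_n/(W_n\cap D(W))$.

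\section{From strong generators to two-point functions}\label{sec:twopoint}

Throughout this section and Section \ref{subsec:first}, we use the following data.

\begin{assum}\label{assum}
We suppose that:
\begin{itemize}
\item $W$ is a conical vertex superalgebra, strongly generated by a finite-dimensional graded subspace $E\subseteq W_+$, and $V$ is a graded vertex subalgebra of $W$.
\item $P$ is a graded $W$-module that is $C_1$-cofinite over $W$, and $\pi:P\rightarrow V$ is a surjective $V$-module homomorphism preserving weight and parity.
\item $M\subseteq W$ is a graded $T$-stable $V$-submodule containing $E$.
\end{itemize}
\end{assum}

The basic example is $P=W$, with $\pi$ a $V$-linear projection onto $V$.

\subsection{The dual module and its relations}

Define
\begin{equation*}
M^\perp=\lbrace x\in P\,\vert\,\pi(Y(m,z)x)=0\text{ for all }m\in M\rbrace,\qquad N=P/M^\perp.
\end{equation*}
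The subspace $M^\perp$ is graded. It is a $V$-submodule by \eqref{eq:comm}, because $\pi$ commutes with the modes of $V$ and $M$ is stable under them. Hence $N$ is a graded $V$-module, and $\pi(Y(m,z)x)$ is well defined for $m\in M$ and $x\in N$.

We grade $M\otimes N$ by total weight. For homogeneous $u\in V_+$, $m\in M$, and $x\in N$, consider the following elements of $M\otimes N$:
\begin{align*}
r_1(u,m,x)&=u_{(-1)}m\otimes x-\sigma\sum_{j\geq0}m\otimes u_{(j)}x,\\
r_2(u,m,x)&=m\otimes u_{(-1)}x+\sigma\sum_{j\geq0}(-1)^j\,u_{(j)}m\otimes x.
\end{align*}
We call them \textit{relations of degree} $t=\wt u+\wt m+\wt x$. In each one, the first term has total weight $t$, and the $j$th term of the finite sum has total weight $t-j-1$. Since $M$ and $N$ have non-negative weights, $\wt u\leq t$.

Choose homogeneous vectors $f_i\in M$ and $g_j\in N$ whose images are bases of $M/C_1^V(M)$ and $N/C_1^V(N)$, respectively.

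\begin{lemma}\label{lem:reduce}
Every element of $M\otimes N$ of total weight $t$ is the sum of a linear combination of the $f_i\otimes g_j$ and a linear combination of relations of degree at most $t$.
\end{lemma}
\begin{proof}
The subspace of total weight $t$ is spanned by those tensors of the forms $f_i\otimes g_j$, $u_{(-1)}m\otimes x$, and $m\otimes u_{(-1)}x$ which have total weight $t$, where $u\in V_+$. Modulo one relation of degree $t$, a tensor of the second or third form is a sum of tensors of total weight at most $t-1$. The lemma follows by induction on $t$.
\end{proof}

\subsection{The bilinear form of a functional}

For $n>0$, let $\mathcal{D}_n$ be the space of linear functionals on $V$ that vanish on $D(V)$ and on $V_{n'}$ for all $n'\neq n$. By Proposition \ref{prop:Li}, $\dim\mathcal{D}_n$ is the number of strong generators that $V$ requires in weight $n$.

Fix $\varphi\in\mathcal{D}_n$ and put $\Phi=\varphi\circ\pi$. This is a functional on $P$ supported in weight $n$. We define a bilinear form on $M\times N$ by the finite sum
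\begin{equation*}
\langle m,x\rangle_\varphi=\sum_{k\in\ZZ}\Phi(m_{(k)}x).
\end{equation*}
If $m$ and $x$ are homogeneous, at most one term is non-zero, and
\begin{equation}\label{eq:homog}
\Phi(Y(m,z)x)=\langle m,x\rangle_\varphi\,z^{n-\wt m-\wt x}.
\end{equation}
(Both sides are zero if the exponent is not an integer.) We also regard $\langle\cdot,\cdot\rangle_\varphi$ as a functional on $M\otimes N$.

\begin{propo}\label{prop:form}
Let $m\in M$ and $x\in N$ be homogeneous.
\begin{enumerate}
\item If $u\in V_+$ is homogeneous and $\wt u<n$, then $\langle\cdot,\cdot\rangle_\varphi$ vanishes on $r_1(u,m,x)$ and $r_2(u,m,x)$. In particular, it vanishes on all relations of degree less than $n$.
\item $\langle Tm,x\rangle_\varphi=(n-\wt m-\wt x)\langle m,x\rangle_\varphi$.
\end{enumerate}
\end{propo}
\begin{proof}
We first show that
\begin{equation}\label{eq:kill}
\Phi(u_{(-k)}y)=0\qquad\text{for all }k\geq1\text{ and }y\in P.
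\end{equation}
We may take $y$ homogeneous, and then $\Phi(u_{(-k)}y)=\varphi(u_{(-k)}v)$ with $v=\pi(y)$ homogeneous. If $k\geq2$ or $v\in V_+$, then $u_{(-k)}v\in D(V)$, by \eqref{eq:inD} and the definition of $D(V)$. Otherwise $u_{(-k)}v$ is a multiple of $u$, and $\varphi(u)=0$ because $\wt u\neq n$. This proves \eqref{eq:kill}.

Now apply \eqref{eq:iterate} to a homogeneous lift of $x$, and then apply $\Phi$. By \eqref{eq:kill} the first sum contributes nothing, so
\begin{equation*}
\Phi(Y(u_{(-1)}m,z)x)=\sigma\sum_{j\geq0}z^{-j-1}\,\Phi(Y(m,z)u_{(j)}x).
\end{equation*}
In the same way, \eqref{eq:comm} with $k=-1$ gives
\begin{equation*}
\Phi(Y(m,z)u_{(-1)}x)=-\sigma\sum_{j\geq0}(-1)^jz^{-j-1}\,\Phi(Y(u_{(j)}m,z)x).
\end{equation*}
Both sums are finite and their terms are monomials in $z$ by \eqref{eq:homog}, so we may set $z=1$. This proves (1). Part (2) follows by differentiating \eqref{eq:homog} and using \eqref{eq:deriv}.
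\end{proof}

\section{The main theorems}

\subsection{Cofinite modules imply strong finite generation}\label{subsec:first}

We keep Assumption \ref{assum} and the notation of the previous section.

\begin{theo}\label{thm:main}
Suppose that $M$ and $N$ are $C_1$-cofinite $V$-modules, and let
\begin{equation*}
d=\dim M/C_1^V(M),\qquad e=\dim N/C_1^V(N).
\end{equation*}
Choose $h\geq0$ so that $P_n\subseteq C_1^W(P)$ for all $n>h$, and so that
\begin{equation*}
\wt f_i+\wt g_j+1\leq h,\qquad\wt a+\wt g_j\leq h
\end{equation*}
for all $i$, $j$ and all non-zero homogeneous $a\in E$. Then there is a $de\times de$ matrix $B$ such that
\begin{equation*}
\dim\mathcal{D}_n\leq\dim\ker(B-n)\qquad\text{for all }n>h.
\end{equation*}
Consequently $V$ is strongly finitely generated. It is strongly generated by $\bigoplus_{0<n\leq h}V_n$ together with at most $de$ further homogeneous vectors, whose weights are eigenvalues of $B$.
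\end{theo}
\begin{proof}
Since $M$ is $T$-stable, $Tf_i\otimes g_j$ is an element of $M\otimes N$, of total weight at most $h$. Using Lemma \ref{lem:reduce}, we fix scalars $A_{ij}^{kl}$ such that
\begin{equation}\label{eq:A}
Tf_i\otimes g_j-\sum_{k,l}A_{ij}^{kl}\,f_k\otimes g_l
\end{equation}
is a linear combination of relations of degree at most $h$. We set
\begin{equation*}
B_{ij}^{kl}=A_{ij}^{kl}+(\wt f_i+\wt g_j)\,\delta_{i,k}\delta_{j,l}.
\end{equation*}
This matrix is chosen once, independently of any weight or functional. Now let $n>h$, and consider the linear map
\begin{equation*}
c:\mathcal{D}_n\rightarrow\CC^{de},\qquad c(\varphi)=\left(\langle f_i,g_j\rangle_\varphi\right)_{i,j}.
\end{equation*}
We make two claims.

\bigskip

\textbf{Claim 1:} The image of $c$ is contained in $\ker(B-n)$.

\bigskip

\textbf{Claim 2:} The map $c$ is injective.

\bigskip

\noindent Together they give the stated inequality. Since eigenspaces for distinct eigenvalues are linearly independent, it follows that $\sum_{n>h}\dim\mathcal{D}_n\leq de$. The weight spaces of $V$ are finite dimensional because those of $W$ are, so the remaining assertions follow from Proposition \ref{prop:Li}.

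For Claim 1, the form $\langle\cdot,\cdot\rangle_\varphi$ vanishes on \eqref{eq:A} by Proposition \ref{prop:form}(1), since $h<n$. Combining this with Proposition \ref{prop:form}(2), we get
\begin{equation*}
(n-\wt f_i-\wt g_j)\langle f_i,g_j\rangle_\varphi=\langle Tf_i,g_j\rangle_\varphi=\sum_{k,l}A_{ij}^{kl}\langle f_k,g_l\rangle_\varphi.
\end{equation*}
This says exactly that $Bc(\varphi)=n\,c(\varphi)$.

For Claim 2, suppose $c(\varphi)=0$. By Lemma \ref{lem:reduce} and Proposition \ref{prop:form}(1),
\begin{equation}\label{eq:below}
\langle m,x\rangle_\varphi=0\qquad\text{whenever }\wt m+\wt x<n.
\end{equation}
We next extend this to total weight exactly $n$ when the first argument is in $E$. Let $a\in E$ and $x\in N$ be non-zero and homogeneous with $\wt a+\wt x=n$. Then $\wt x>h-\wt a\geq\wt g_j$ for every $j$, so $x\in C_1^V(N)$. Thus $x$ is a sum of vectors $u_{(-1)}x'$ of the same weight as $x$, with $u\in V_+$ and $x'\in N$ homogeneous. Because $\wt a>0$, we have $\wt u\leq\wt x<n$. So Proposition \ref{prop:form}(1) applies to $r_2(u,a,x')$, and gives
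\begin{equation*}
\langle a,u_{(-1)}x'\rangle_\varphi=-\sigma\sum_{j\geq0}(-1)^j\langle u_{(j)}a,x'\rangle_\varphi.
\end{equation*}
The $j$th term on the right has total weight $n-j-1$, so it vanishes by \eqref{eq:below}. We have now shown that
\begin{equation}\label{eq:atmost}
\langle a,x\rangle_\varphi=0\qquad\text{whenever }a\in E\text{ and }\wt a+\wt x\leq n.
\end{equation}

Finally, since $n>h$, Lemma \ref{lem:modes} shows that $P_n$ is spanned by vectors $a_{(-k)}y$, with $a\in E$ and $y\in P$ homogeneous, $k\geq1$, and $\wt a+\wt y+k-1=n$. If $x$ is the image of $y$ in $N$, then $\Phi(a_{(-k)}y)=\langle a,x\rangle_\varphi$, which is zero by \eqref{eq:atmost}. Therefore $\Phi=0$, and $\varphi=0$ because $\pi$ is surjective. This proves Claim 2 and the theorem.
\end{proof}

\subsection{Non-semisimple supergroups do not have the Hilbert property}\label{subsec:second}

Let $G$ be an affine algebraic supergroup over $\CC$ whose even part is reductive. We use the following facts from \cite{S}: every finite-dimensional $G$-module is a quotient of a finite-dimensional projective module; projective and injective finite-dimensional modules coincide; and the tensor product of a projective module with any finite-dimensional module is projective. It follows that duals of projectives are projective. It also follows that the category of finite-dimensional $G$-modules is semisimple if and only if the trivial module is projective.

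For a finite-dimensional $G$-module $F$, let $\mathcal{S}(F)$ be the free field algebra generated by $F\oplus F^*$ in weight $\frac{1}{2}$, whose only singular operator products among the generators are those given by the pairing of $F^*$ with $F$. It is the tensor product of a $\beta\gamma$-system on the even part of $F$ and a $bc$-system on the odd part. Thus it is a simple, strongly finitely generated, conical vertex superalgebra, and $G$ acts on it, fixing the standard conformal vector.

\begin{theo}\label{thm:super}
If the category of finite-dimensional $G$-modules is not semisimple, then there is a finite-dimensional $G$-module $F$ such that $\mathcal{S}(F)^G$ is not strongly finitely generated.
\end{theo}
\begin{proof}
Choose a finite-dimensional projective module $Q$ with a surjection $\rho:Q\rightarrow\CC$ onto the trivial module. Then $I=Q^*$ is projective and $I^G\neq0$. We take $F=Q\oplus I$.

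The algebra $\mathcal{S}(F)$ has a $G$-stable grading by two charges, in which $Q$, $I$, and their dual generating spaces have degrees $(1,0)$, $(0,1)$, $(-1,0)$, and $(0,-1)$. For a vector $v$ of pure weight and of degree $(p,q)$, put
\begin{equation*}
\delta(v)=\wt v-\tfrac{1}{2}(p+q).
\end{equation*}
Then $\delta$ is $0$ on $F$ and $1$ on $F^*$, and $\delta(a_{(-k)}b)=\delta(a)+\delta(b)+k-1$. So $\delta\geq0$ on $\mathcal{S}(F)$, and the subspace on which $\delta=0$, with the product $a_{(-1)}b$, is the supersymmetric algebra $\Sym F$.

Suppose $\mathcal{S}(F)^G$ is strongly finitely generated. We may take the generators to be homogeneous for the weight, the parity, and both charges. A monomial in them with $\delta=0$ involves only $(-1)$-modes of generators with $\delta=0$. Hence $(\Sym F)^G$ is generated as an algebra by finitely many bihomogeneous elements. Its component of degree one in $I$, namely
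\begin{equation*}
L=(\Sym Q\otimes I)^G,
\end{equation*}
is therefore a finitely generated module for $R=(\Sym Q)^G$. In particular, $L/R_+L$ is finite dimensional.

Now $\rho$ extends to a surjective homomorphism of graded $G$-algebras $\rho:\Sym Q\rightarrow\CC[t]$, where $G$ acts trivially on $\CC[t]$. For $k\geq1$, the module $\Sym^kQ$ is projective, being a summand of $Q^{\otimes k}$. If an invariant of $\Sym^kQ$ had non-zero image in $\CC t^k$, then the trivial module would be a summand of $\Sym^kQ$ and so would be projective, contrary to our hypothesis. Thus $\rho(R_+)=0$. On the other hand, each surjection
\begin{equation*}
\rho\otimes1:\Sym^kQ\otimes I\rightarrow\CC t^k\otimes I
\end{equation*}
splits because $I$ is projective, so it remains surjective on invariants. We obtain a surjection from $L/R_+L$ onto the infinite-dimensional space $\CC[t]\otimes I^G$, which is a contradiction.
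\end{proof}

\begin{rema}
The theorem applies to $GL(m|n)$ for $m,n\geq1$ and to $OSp(m|2n)$ for $m\geq2$ and $n\geq1$, since these supergroups have non-semisimple representation categories \cite{DH}. It asserts the existence of one bad module $F$, and does not exclude strong finite generation for particular representations.
\end{rema}

\subsection{Examples and applications}\label{subsec:apps}

We begin with extensions of finite index.

\begin{corol}\label{cor:EN}
Let $V$ be a graded subalgebra of a conical vertex superalgebra $W$. Suppose that $V$ is a direct summand of $W$ as a graded $V$-module, and that $W$ is a $C_1$-cofinite $V$-module. Then $V$ is strongly finitely generated if and only if $W$ is.
\end{corol}
\begin{proof}
If $W$ is strongly finitely generated, apply Theorem \ref{thm:main} with $P=M=W$ and $\pi$ the projection; here $N$ is $C_1$-cofinite because it is a quotient of $W$. Conversely, suppose a finite-dimensional $S$ strongly generates $V$, and let $S'$ be a graded complement to $C_1^V(W)$ in $W_+$. We have $C_1^V(W)\subseteq V_++D(W)\subseteq S+D(W)$. So $S+S'$ strongly generates $W$ by Proposition \ref{prop:Li}.
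\end{proof}

In the remaining statements about vertex operator algebras, the algebras are purely even and $\ZZ$-graded. \textit{CFT type} means that they are conical for the $L(0)$-grading, and a \textit{conformal subalgebra} is one with the same conformal vector. We write $X'$ for the contragredient of a module $X$ \cite{FHL}. The next result does not assume that the inclusion splits.

\begin{corol}\label{cor:dual}
Let $W$ be a strongly finitely generated vertex operator algebra of CFT type such that $W'$ is a $C_1$-cofinite $W$-module, and let $V$ be a self-contragredient conformal subalgebra. Suppose that a $V$-submodule $M\subseteq W$ contains a finite strong generating set of $W$, and that $M$ and $M'$ are $C_1$-cofinite $V$-modules. Then $V$ is strongly finitely generated.
\end{corol}
\begin{proof}
Take $P=W'$, and let $\pi$ be the restriction map $W'\rightarrow V'$ followed by an isomorphism $V'\cong V$. The submodule $M$ is graded and stable under $T=L(-1)$ and $L(1)$, because $V$ contains the conformal vector. By the definition of the contragredient module, $x\in W'$ lies in $M^\perp$ if and only if
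\begin{equation*}
\left\langle x,Y\big(e^{zL(1)}(-z^{-2})^{L(0)}m,z^{-1}\big)v\right\rangle=0
\end{equation*}
for all $m\in M$ and $v\in V$. The operator $e^{zL(1)}(-z^{-2})^{L(0)}$ is invertible on $M[z,z^{-1}]$, so this holds if and only if $x$ annihilates all $m_{(k)}v$. These vectors lie in $M$ by skew-symmetry, and they span $M$ since $m=m_{(-1)}\vac$. Thus $M^\perp$ is the annihilator of $M$, so that $N\cong M'$ and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corol}\label{cor:discrete}
Let $W$ be a self-contragredient, strongly finitely generated vertex operator algebra of CFT type, and let $V$ be a conformal subalgebra. If $W$ is a possibly infinite direct sum of simple $C_1$-cofinite $V$-modules, then $V$ is strongly finitely generated. If in addition the Zhu algebra of $V$ is finite dimensional, then $V$ is $C_2$-cofinite.
\end{corol}
\begin{proof}
As a submodule of $W$, the $V$-module $V$ is semisimple. It is generated by its one-dimensional weight zero space, so it is simple. By \cite{Li1}, the invariant bilinear forms on a vertex operator algebra $X$ correspond to linear functionals on $X_0/L(1)X_1$. Hence $L(1)W_1=0$, so that $L(1)V_1=0$ and the simple algebra $V$ is self-contragredient.

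Let $M$ be a finite sum of simple summands of $W$ containing a finite strong generating set. Then $M$ is $C_1$-cofinite. The module $M'$ is a finite direct sum of simple modules, and it is a quotient of $W'\cong W$. So each of its simple summands is isomorphic to one of the given summands of $W$, and $M'$ is $C_1$-cofinite. Corollary \ref{cor:dual} now gives the first assertion. The second follows from the theorem of \cite{DGRZ} that a simple, strongly finitely generated vertex operator algebra of CFT type is $C_2$-cofinite if and only if its Zhu algebra is finite dimensional.
\end{proof}

\begin{exam}[Cosets]
Let $W$ be as in Corollary \ref{cor:discrete}, and suppose it has a conformal subalgebra $U\otimes C$ such that
\begin{equation*}
W=\bigoplus_{i}U_i\otimes C_i,
\end{equation*}
where the $U_i$ and $C_i$ are simple $C_1$-cofinite modules for the vertex operator algebras $U$ and $C$. The sum may be infinite. Then $U$ and $C$ are strongly finitely generated.

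Indeed, each $U_i\otimes C_i$ is a simple $C_1$-cofinite $U\otimes C$-module, so $U\otimes C$ is strongly finitely generated. Let $\varepsilon:U\rightarrow\CC$ be the projection onto the vacuum. For homogeneous vectors,
\begin{equation*}
(\varepsilon\otimes1)\big((u\otimes v)_{(-1)}(u'\otimes v')\big)=\varepsilon(u_{(k)}u')\,v_{(-2-k)}v',\qquad k=\wt u+\wt u'-1.
\end{equation*}
If $k\geq0$, this lies in $D(C)$ by \eqref{eq:inD}. If $k=-1$ and both $u\otimes v$ and $u'\otimes v'$ have positive weight, then $v,v'\in C_+$, and again it lies in $D(C)$. Since $\varepsilon\otimes1$ also commutes with $T$, it induces a surjection from $(U\otimes C)_+/D(U\otimes C)$ onto $C_+/D(C)$. Thus $C$ is strongly finitely generated by Proposition \ref{prop:Li}, and so is $U$ by symmetry.
\end{exam}

\begin{exam}[Orbifolds]
Let a reductive group $G$ act rationally, by graded automorphisms, on a strongly finitely generated conical vertex superalgebra $W$, which need not be simple. Choose $E$ to be $G$-stable. If the isotypic components of $W$ belonging to the irreducible constituents of $E\oplus E^*$ are $C_1$-cofinite $W^G$-modules, then $W^G$ is strongly finitely generated.

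To see this, let $P=W$, let $\pi$ be the Reynolds operator, and let $M$ be the sum of the isotypic components belonging to constituents of $E$. By Schur's lemma, $M^\perp$ contains every isotypic component that does not belong to a constituent of $E^*$. So $N$ is $C_1$-cofinite, and Theorem \ref{thm:main} applies.
\end{exam}

The last two examples show that the hypotheses and the form of the conclusion are needed.

\begin{exam}
Let $\mathcal{A}=\CC[x,Tx,T^2x,\ldots]$ be the free commutative vertex algebra on an even generator of weight $1$, and let $\mathcal{A}^{(k)}$ be its component of polynomial degree $k$. In weight $n+2$, the space $\mathcal{A}^{(2)}$ has dimension $\lfloor n/2\rfloor+1$. These dimensions are unbounded, so $\mathcal{A}^{(2)}/T\mathcal{A}^{(2)}$ is infinite dimensional.

The subalgebra $V=\bigoplus_k\mathcal{A}^{(2k)}$ is a direct summand of $\mathcal{A}$, and $D(V)\cap\mathcal{A}^{(2)}=T\mathcal{A}^{(2)}$. So $V$ is not strongly finitely generated. This is the example discussed in \cite{LL}, and it shows that $C_1$-cofiniteness cannot be dropped from Corollary \ref{cor:EN}.

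Next let $W=\mathcal{A}\oplus\mathcal{A}\epsilon$, where $\epsilon$ is an even element of weight $1$ with $\epsilon^2=0$ and $T\epsilon=0$, and let
\begin{equation*}
V=\mathcal{A}\oplus\bigoplus_{k\geq2}\mathcal{A}^{(k)}\epsilon.
\end{equation*}
Then $W$ is strongly generated by $x$ and $\epsilon$, and $W/C_1^V(W)$ is spanned by the images of $\vac$ and $\epsilon$. But $D(V)\cap\mathcal{A}^{(2)}\epsilon=(T\mathcal{A}^{(2)})\epsilon$, so $V$ is not strongly finitely generated. Thus, unlike the classical Eakin-Nagata theorem, Corollary \ref{cor:EN} requires a splitting hypothesis.
\end{exam}

\begin{exam}
Let $W=V_L$ be the lattice vertex operator algebra of $L=\ZZ\alpha$, where $(\alpha,\alpha)=2p$ with $p\geq1$, and let $V=V_{2L}$. Take $P=M=W$, with $E$ spanned by $\alpha(-1)\vac$ and $e^{\pm\alpha}$. The space $W/C_1^V(W)$ is spanned by the images of $\vac$ and $e^{\pm\alpha}$, so we may take $h=2p+1$ in Theorem \ref{thm:main}. However, $V$ needs the strong generators $e^{\pm2\alpha}$, whose weight $4p$ is larger than $h$. So the additional generators allowed by the theorem do occur, and in this case $4p$ is an eigenvalue of $B$.
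\end{exam}

\end{document}
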